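# Perverse coherent t-structures on arbitrary Noetherian stacks: existence, classification and derived equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arinkin and Bezrukavnikov constructed perverse t-structures on the bounded coherent derived category of a semi-separated Noetherian stack with a dualizing complex. For an arbitrary Noetherian algebraic stack, we give a necessary and sufficient condition for a perversity to define a t-structure. We show that every nontrivial tensor t-structure on a connected stack arises in this way. If the stack has affine diagonal or is Deligne–Mumford, we also prove that the derived category of the perverse heart is the coherent derived category. This last statement fails for quasi-affine diagonal.

## 1. Introduction

### 1.1. Previous results

Let $\mathcal X$ be a Noetherian algebraic stack with affine diagonal and a dualizing complex. The main theorem of Arinkin and Bezrukavnikov [AB, Theorem 3.10], which extends unpublished work of Deligne, says that a monotone and comonotone perversity defines a t-structure on $D^b_{\rm coh}(\mathcal X)$. Related results are due to Gabber [Ga, §9] for schemes and to Kashiwara [Ka]. The strongest later results I know are the following.

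* **Rings.** Alonso, Jeremías and Saorín [AJS] classified the t-structures on $D^b_{\rm coh}$ of a ring with a dualizing complex. Takahashi [Ta] extended this to CM-excellent rings of finite dimension. Hrbek and Martini [HM] showed that CM-excellence is optimal there.
* **Schemes and algebraic spaces.** Clark, Lank, Manali Rahul and Parker [CLMP] classified tensor t-structures, also with supports, on finite-dimensional CM-excellent schemes. Lank [La] classified them, without supports, on algebraic spaces with a dualizing complex.
* **Stacks.** Hrbek, Lank and Pizzirani [HLP] classified compactly generated tensor t-structures on $D_{\rm qc}$ for certain concentrated stacks with quasi-finite diagonal. That result does not address coherence.
* **Derived equivalence.** The perverse heart is known to recover the derived category for bounded perversities on affine schemes (Pavon and Vitória [PV]). It is also known for the middle perversity on the nilpotent cone (Bezrukavnikov [Be] in characteristic zero, Achar [Ac] in good characteristic).

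### 1.2. Definitions

From now on $\mathcal X$ is **any** Noetherian algebraic stack, meaning quasi-compact, quasi-separated and locally Noetherian. Fix a smooth surjection $\pi:U=\operatorname{Spec}R\to\mathcal X$. For $u\in U$, write $F_u$ for the stalk of $\pi^*F$.

For $x\in|\mathcal X|$, let $\bar x$ be the reduced closed substack with generic point $x$. Let $Z_x=\operatorname{Spec}R/J_x$ be its preimage in $U$. For $F\in D_{\rm qc}(\mathcal X)$ and $G\in D^+_{\rm qc}(\mathcal X)$, put
$$\sup\nolimits_xF=\sup\{i: x\in\operatorname{supp}\mathcal H^iF\},\qquad 
\operatorname{depth}_xG=\inf\{i:x\in\operatorname{supp}\mathcal Ext^i(\mathcal O_{\bar x},G)\}.$$

Let $T\subset|\mathcal X|$ be a nonempty closed subset. Let $\mathsf D_T\subset D^b_{\rm coh}(\mathcal X)$ consist of the complexes supported on $T$. For a function $p:T\to\mathbb Z\cup\{\pm\infty\}$, define
$$\mathsf D_T^{p,\le n}=\{F\in\mathsf D_T:\sup\nolimits_xF\le p(x)+n\text{ for all }x\in T\},$$
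$$\mathsf D_T^{p,\ge n}=\{F\in\mathsf D_T:\operatorname{depth}_xF\ge p(x)+n\text{ for all }x\in T\}.$$
For $T=|\mathcal X|$ and finite $p$, these are the categories of [AB], by Lemma 2.2 below.

For $y\in\bar x$, consider the local rings $B=(R/J_x)_v$, where $v$ runs over the generic points of $Z_y$. Define
$$c(x,y)=\min\{\dim B/\mathfrak q:\ \mathfrak q\text{ a minimal prime of }B\},$$
$$\delta(x,y)=\min\{\operatorname{depth}\widehat B_{\mathfrak P}+\dim\widehat B/\mathfrak P:\ \mathfrak P\in\operatorname{Spec}\widehat B\text{ maps to }x\}.$$
Both minima also run over $v$. Both are finite, since the minimal primes of $B$ lie over $x$ (Lemma 2.1). The number $c(x,y)$ is the codimension of $y$ in $\bar x$, measured along the smallest branch in the chart.

**Definition.** A function $p:T\to\mathbb Z$ is *admissible* if the following hold for every $x\in T$.

* **(A1)** $0\le p(y)-p(x)\le\delta(x,y)$ for all $y\in\bar x$.
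* **(A2)** $p(y)-p(x)\le\operatorname{depth}_y\mathcal O_{\bar x}$ for all $y$ in some nonempty open subset of $\bar x$.

We call $p$ *monotone* if $p(x)\le p(y)$ whenever $y\in\bar x$.

A t-structure $(\mathsf A^{\le0},\mathsf A^{\ge0})$ on $\mathsf D_T$ is *tensor* if $\operatorname{Hom}(P\otimes^LF,G)=0$ for all $P\in D^{\le0}_{\rm qc}(\mathcal X)$, $F\in\mathsf A^{\le0}$ and $G\in\mathsf A^{\ge1}$. On schemes and algebraic spaces this is the notion used in [CLMP] and [La]; see Remark 2.4.

### 1.3. Results

**Theorem A.** *Let $\mathcal X$ be a Noetherian algebraic stack and $T$ a nonempty closed subset.*

1. *For $p:T\to\mathbb Z$, the pair $(\mathsf D_T^{p,\le0},\mathsf D_T^{p,\ge0})$ is a t-structure on $\mathsf D_T$ if and only if $p$ is admissible. The t-structure is then bounded.*
2. *If $T$ is connected, this gives a bijection from admissible functions to the tensor t-structures on $\mathsf D_T$ other than $(\mathsf D_T,0)$ and $(0,\mathsf D_T)$.*

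In particular, admissibility does not depend on $\pi$.

A Noetherian scheme is *CM-excellent* [Če] if it is universally catenary, its local rings have Cohen–Macaulay formal fibres, and every integral closed subscheme has a nonempty Cohen–Macaulay open subset. Examples are schemes of finite type over an excellent scheme, over a Cohen–Macaulay scheme, or over a scheme with a dualizing complex.

**Corollary B.**

1. *Suppose $U$ is CM-excellent, possibly of infinite dimension. Then $p$ is admissible if and only if $0\le p(y)-p(x)\le c(x,y)$ for all $x\in T$ and $y\in\bar x$.*
2. *Let $X$ be a Noetherian scheme with a codimension function $d$. Then $d$ defines a t-structure on $D^b_{\rm coh}(X)$ if and only if $X$ is CM-excellent.*

If $\mathcal X$ has a dualizing complex with codimension function $d$, then $c(x,y)=d(y)-d(x)$. The condition in (1) then says exactly that $p$ is monotone and comonotone, so [AB, Theorem 3.10] is a special case. Part (2) is a global version of the optimality result of [HM]. Such a version was asked for in [CLMP, §1].

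**Theorem C.** *Let $p:|\mathcal X|\to\mathbb Z$ be admissible, with heart $\mathcal P$. If $\mathcal X$ has affine diagonal or is Deligne–Mumford, then the realization functor*
$$D^b(\mathcal P)\longrightarrow D^b_{\rm coh}(\mathcal X)$$
*is an equivalence. On the other hand, there is a smooth stack with quasi-affine diagonal and an admissible $p$ for which it is not an equivalence.*

**What is new.** Theorem A removes the dualizing complex and the condition on the diagonal from [AB], and replaces a sufficient condition by a necessary and sufficient one. It extends the classifications of [AJS, Ta, CLMP, La] to all Noetherian stacks, with arbitrary stabilizers and supports. Theorem C strengthens the conclusion of [AB] under that paper's own hypotheses, and it also covers all Noetherian schemes and algebraic spaces.

For schemes, Theorem A(1) should be compared with [Ga, Theorem 9.1], whose exact statement I could not consult. I claim no priority for Theorem A(1) in that case.

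The stack case does not follow by applying a theorem for schemes to $p\circ\pi$. On $[\mathbb A^n/GL_n]$, let $p$ be $0$ on the open orbit and $r\ge0$ at the origin. Then $p$ is admissible for $r\le n$. Its pullback to $\mathbb A^n$ is admissible only for $r\le1$, as one sees on a line through the origin.

**Sources of the methods.** Proving coherence of truncations through Grothendieck's finiteness theorem [SGA2, VIII] is Deligne's idea, as reported in [AB]. The passage from local rings to neighbourhoods in §5 is in the spirit of Faltings' local–global principle for local cohomology. Testing derived equivalence on injective objects of a large heart comes from cotilting theory, as in [PV].

## 2. Depth

### 2.1. Standard facts

The space $|\mathcal X|$ is Noetherian and sober, and $\pi$ is open. We use the following foundations; see [LMB, Proposition 15.4] and [HR, §§1–2].

* **(S1)** Every quasi-coherent sheaf is the union of its coherent subsheaves.
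* **(S2)** $D_{\rm qc}(\mathcal X)$ underlies a presentable stable ∞-category, in which we take colimits. Its standard t-structure is accessible and compatible with filtered colimits. The functor $\pi^*$ is conservative. Its right adjoint $\pi_*$ (always derived) commutes with colimits and flat base change.
* **(S3)** For $F\in D^b_{\rm coh}$ and $G\in D^+_{\rm qc}$, the complex $R\mathcal Hom(F,G)$ lies in $D^+_{\rm qc}$, and its formation commutes with $\pi^*$. Both $R\mathcal Hom(F,-)$ and $\operatorname{Hom}(F,-)$ commute with uniformly bounded below filtered colimits.

For a complex $M$, let $\inf M$ and $\sup M$ denote the lowest and highest degrees of nonzero cohomology. Let $(A,\mathfrak m,k)$ be a Noetherian local ring and $M\in D^+(A)$. Put
$$\operatorname{depth}M=\inf R\operatorname{Hom}_A(k,M)=\inf R\Gamma_{\mathfrak m}M.$$
We recall four standard properties; see [FI] and [Ha, V.6–7].

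**(L1)** We have $\operatorname{depth}M\ge\inf M$, with equality if $\mathfrak m$ is associated to the lowest cohomology module. Hence $\inf L=\inf_u\operatorname{depth}L_u$ for $L\in D^+(R)$.

**(L2)** For $0\ne N\in D^b_{\rm fg}(A)$,
$$\operatorname{depth}R\operatorname{Hom}(N,M)=\operatorname{depth}M-\sup N.$$
This follows from Nakayama's lemma and the isomorphism
$$R\operatorname{Hom}(k,R\operatorname{Hom}(N,M))\cong R\operatorname{Hom}_k(k\otimes^LN,R\operatorname{Hom}(k,M)).$$

**(L3)** For a flat local map $A\to C$ of Noetherian local rings,
$$\operatorname{depth}_C(M\otimes_AC)=\operatorname{depth}_AM+\operatorname{depth}(C/\mathfrak mC).$$

**(L4)** For $M\in D^b_{\rm fg}(A)$ and $\mathfrak P\in\operatorname{Spec}\widehat A$, put
$$\lambda_{\mathfrak P}(M)=\operatorname{depth}(M\otimes_A\widehat A_{\mathfrak P})+\dim\widehat A/\mathfrak P.$$
Then $\operatorname{depth}M\le\lambda_{\mathfrak P}(M)$. If $\lambda_{\mathfrak P}(M)>n$ for all nonmaximal $\mathfrak P$, then $H^i_{\mathfrak m}(M)$ has finite length for $i\le n$.

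To see this, let $\omega$ be a normalized dualizing complex of $\widehat A$. The Matlis dual of $H^i_{\mathfrak m}(M)$ is the finite $\widehat A$-module $K^i=\operatorname{Ext}^{-i}(M\otimes\widehat A,\omega)$. Local duality over $\widehat A_{\mathfrak P}$ gives $\inf\{i:K^i_{\mathfrak P}\ne0\}=\lambda_{\mathfrak P}(M)$. Both assertions follow.

### 2.2. Depth on a stack

For $u\in U$ over $x$, put $e(u)=\dim(R/J_x)_u$.

**Lemma 2.1.** *The generic points of $Z_x$ lie over $x$. For every $u$ over $x$, the ring $(R/J_x)_u$ is regular. If $M$ is quasi-coherent on $\bar x$, then $M_u$ is faithfully flat over this ring when $x\in\operatorname{supp}M$, and is zero otherwise. If $\pi$ is étale, then $e(u)=0$.*

*Proof.* The map $Z_x\to\bar x$ is open, so the fibre over $x$ is dense. By quasi-separatedness this fibre is the image of an affine scheme. It therefore contains every generic point of $Z_x$.

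Let $\eta$ be such a generic point. Since $Z_x$ is reduced, $\operatorname{Spec}k(\eta)\to\bar x$ is flat. The algebraic space $\operatorname{Spec}k(\eta)\times_{\bar x}Z_x$ is smooth over $k(\eta)$, is flat over $Z_x$, and has a point over $u$. An étale chart at that point gives a flat local map $(R/J_x)_u\to C$ with $C$ regular and
$$M_u\otimes C\cong M_\eta\otimes_{k(\eta)}C.$$
Regularity and faithful flatness descend along this map. If $\pi$ is étale, then $C$ is a field, so $e(u)=0$. ∎

**Lemma 2.2.** *Let $G\in D^+_{\rm qc}(\mathcal X)$ and let $u$ lie over $x$. Then*
$$\operatorname{depth}G_u=\operatorname{depth}_xG+e(u).$$
*More generally, for a flat local map $R_u\to C$ of Noetherian local rings,*
$$\operatorname{depth}(G_u\otimes C)=\operatorname{depth}_xG+\operatorname{depth}(C/J_xC).\tag{2.1}$$

*Proof.* Put $L=R\mathcal Hom(\mathcal O_{\bar x},G)_u$. By (L2), $\operatorname{depth}L=\operatorname{depth}G_u$. By definition, $n:=\inf L$ equals $\operatorname{depth}_xG$. If $L=0$, both depths are infinite.

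Otherwise, by Lemma 2.1, each nonzero $H^iL$ is faithfully flat over a regular local ring of dimension $e(u)$. Its local cohomology is therefore nonzero exactly in degree $e(u)$. The local cohomology spectral sequence gives $\operatorname{depth}L=n+e(u)$.

For (2.1), apply (L3) to $G_u$ and to $(R/J_x)_u$, which has depth $e(u)$. ∎

**Lemma 2.3.** *For $F\in D^b_{\rm coh}(\mathcal X)$ and $G\in D^+_{\rm qc}(\mathcal X)$, the following are equivalent.*

* (a) *$\operatorname{depth}_xG>\sup_xF$ for all $x$.*
* (b) *$R\mathcal Hom(F,G)\in D^{>0}_{\rm qc}$.*
* (c) *$\operatorname{Hom}(P\otimes^LF,G)=0$ for all $P\in D^{\le0}_{\rm qc}$.*

*Proof.* Put $L=R\mathcal Hom(F,G)$. By (L1), (L2) and Lemma 2.2,
$$\inf L=\inf_{u:\,F_u\ne0}\bigl(\operatorname{depth}_{\pi(u)}G+e(u)-\sup\nolimits_{\pi(u)}F\bigr).$$
Every fibre of $\pi$ has a point with $e(u)=0$, so (a) and (b) are equivalent.

Adjunction shows that (b) implies (c). If $i=\inf L\le0$, the nonzero map $\mathcal H^i(L)[-i]\to L$ shows that (c) fails. ∎

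**Remark 2.4.** Let $\mathcal C\subset D^{\le0}_{\rm qc}$ be a class such that every nonzero coherent sheaf receives a nonzero map from a member of $\mathcal C$. By (S1) and the last step of the proof, it suffices to test (c) on nonnegative shifts of members of $\mathcal C$.

On algebraic spaces [HLP, Proposition 1.1], and on stacks with the resolution property, we may take $\mathcal C=\mathrm{Perf}\cap D^{\le0}$. There "tensor" means that $\mathsf A^{\le0}$ is stable under tensoring with these complexes.

For $[Y/H]$, with $Y$ a quasi-affine variety and $H$ an affine algebraic group, it means stability under tensoring with finite-dimensional representations. If $H$ is unipotent, we may take $\mathcal C=\{\mathcal O\}$, and Theorem A classifies all t-structures.

## 3. The quasi-coherent t-structure

Let $p:|\mathcal X|\to\mathbb Z$ be monotone. It has a minimum $m$, because $\mathcal X$ has finitely many irreducible components. Put $q=p\circ\pi$ and
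$$D_{\rm qc}^{p,\le0}=\{F\in D_{\rm qc}:\sup\nolimits_xF\le p(x)\ \forall x\},\qquad D_{\rm qc}^{p,\ge0}=\{G\in D^+_{\rm qc}:\operatorname{depth}_xG\ge p(x)\ \forall x\}.$$
By (L1) and Lemma 2.2, $D_{\rm qc}^{p,\ge0}\subset D_{\rm qc}^{\ge m}$.

**Proposition 3.1.** *This pair is an accessible t-structure on $D_{\rm qc}(\mathcal X)$, and its truncation functors commute with filtered colimits. Pullback to an open substack, to $U$, or to $\operatorname{Spec}R_u$ is t-exact for the pulled-back perversity.*

*Proof.* The category $\mathcal U=D_{\rm qc}^{p,\le0}$ is closed under colimits and extensions. It is generated under these operations by $D_{\rm qc}^{\le m}$ and the objects $E[-i]$, where $E$ is coherent and $p\ge i$ on $\operatorname{supp}E$. Indeed, $F\in\mathcal U$ is the colimit of its standard truncations $\tau_{\le n}F$. Each of these is a finite extension of $\tau_{\le m}F$ and objects $\mathcal H^i(F)[-i]$, to which (S1) applies.

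By (S2), $\mathcal U$ is thus generated by a set. By [HA, Proposition 1.4.4.11], it is the aisle of an accessible t-structure.

An object of $D_{\rm qc}^{p,\ge1}$ lies in $D_{\rm qc}^{>m}$ and is right orthogonal to the objects $E[-i]$ by Lemma 2.3. The generating class is stable under $[1]$, so the object lies in $\mathcal U^\perp$.

Conversely, let $G\in\mathcal U^\perp$. Then $G\in D_{\rm qc}^{>m}$. For $F=\mathcal O_{\bar x}[-p(x)]$ and $P\in D_{\rm qc}^{\le0}$, monotonicity gives $P\otimes^LF\in\mathcal U$. Lemma 2.3 now gives $\operatorname{depth}_xG>p(x)$. Thus $\mathcal U^\perp=D_{\rm qc}^{p,\ge1}$.

By (S3), this category is closed under filtered colimits, so the truncations commute with them. The stated pullbacks preserve both halves, by Lemma 2.2. ∎

## 4. Necessity and classification

**Proposition 4.1.** *Suppose that $p:T\to\mathbb Z\cup\{\pm\infty\}$ defines a t-structure on $\mathsf D_T$. Then*
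$$p(x)=\sup\{\sup\nolimits_xF:F\in\mathsf D_T^{p,\le0}\}.\tag{4.1}$$
*On each connected component of $T$, the function $p$ is admissible, identically $+\infty$, or identically $-\infty$.*

*Proof.* Put $q=p\circ\pi$. Fix $x\in T$ and $n\in\mathbb Z$, and set $F=\mathcal O_{\bar x}[-n]$. Take the truncation triangle
$$F'\to F\to F'',\qquad F'\in\mathsf D_T^{p,\le0},\quad F''\in\mathsf D_T^{p,\ge1}.$$
Let $\eta$ be a generic point of $Z_x$. Then $F_\eta=k(\eta)[-n]$, and $F$ vanishes at the proper generizations of $\eta$.

We use the following observation. Suppose $N\in\mathsf D_T$ satisfies
$$\sup N_u\le q(u)\quad\text{and}\quad\operatorname{depth}N_u\ge q(u)+1$$
at all generizations $u$ of $\eta$ lying over $T$. Then $N_\eta=0$. Otherwise, at a minimal prime $u$ of the support of $N_\eta$, we would have $\operatorname{depth}N_u=\inf N_u\le\sup N_u$, with all three finite.

If $n\le p(x)$, then $F$ satisfies the first inequality at these points, and hence so does $F''$. Thus $F''_\eta=0$ and $\sup_xF'=n$. This proves (4.1). Since coherent sheaves have closed supports, (4.1) shows that $p$ is monotone.

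If $n>p(x)$, then $F$ satisfies the second inequality at these points, and hence so does $F'$. Thus $F'_\eta=0$. Since $F'$ is bounded coherent, $F\to F''$ is an isomorphism near $x$. For $y$ in a nonempty open subset of $\bar x$ we get
$$p(y)+1\le n+\operatorname{depth}_y\mathcal O_{\bar x}.\tag{4.2}$$
We also get $\operatorname{depth}_xF''=n$. Now let $y\in\bar x$ be arbitrary, and choose $v$ and $\mathfrak P$ attaining $\delta(x,y)$. By (L4) and (2.1),
$$p(y)+1\le\operatorname{depth}F''_v\le\lambda_{\mathfrak P}(F''_v)=n+\delta(x,y).\tag{4.3}$$

If $p(x)$ is finite, take $n=p(x)+1$. Then $p$ is finite on $\bar x$, and (4.3) and (4.2) give (A1) and (A2) at $x$. If $p(x)=-\infty$, then (4.3) holds for all $n$, so $p=-\infty$ on $\bar x$. If $p(x)=+\infty$, then $p=+\infty$ on $\bar x$ by monotonicity. So a single alternative holds throughout each irreducible component of $T$, and hence throughout each connected component. ∎

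**Proposition 4.2.** *A t-structure on $\mathsf D_T$ is tensor if and only if it is defined by some $p:T\to\mathbb Z\cup\{\pm\infty\}$.*

*Proof.* For any $p$, objects $F\in\mathsf D_T^{p,\le0}$ and $G\in\mathsf D_T^{p,\ge1}$ satisfy Lemma 2.3(a). So these two categories are orthogonal, and a t-structure defined by $p$ is tensor.

Conversely, given a tensor t-structure, set $p(x)=\sup\{\sup_xF:F\in\mathsf A^{\le0}\}$. Then $\mathsf A^{\le0}\subset\mathsf D_T^{p,\le0}$ by definition, and $\mathsf A^{\ge1}\subset\mathsf D_T^{p,\ge1}$ by Lemma 2.3. The larger categories are orthogonal, while $\mathsf A^{\le0}$ and $\mathsf A^{\ge1}$ are each other's full orthogonals. Both inclusions are therefore equalities. ∎

To finish the proof of Theorem A, it remains to show that an admissible $p$ defines a bounded t-structure. Injectivity in part (2), and nontriviality for finite $p$, follow from (4.1).

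## 5. Sufficiency

Let $p:T\to\mathbb Z$ be admissible. Extend it to $|\mathcal X|$ by the value $\min_Tp$ outside $T$. The extension is monotone. Put $q=p\circ\pi$.

**Lemma 5.1.** *Let $M\in D^b_{\rm fg}(R)$, and set $h(w)=\operatorname{depth}M_w-q(w)$ for $w\in\pi^{-1}T$. For each $u\in\pi^{-1}T$, we have $h\ge h(u)$ on a nonempty open subset of $\overline{\{u\}}$. Consequently $h$ is bounded below, and the set $\{h\le0\}$ contains the generic points of its closure.*

*Proof.* Give $Y=\overline{\{u\}}$ its reduced structure, and put $x=\pi(u)$.

Let $K$ be the Koszul complex on generators of the prime ideal $u$, and put $L=\operatorname{Hom}(K,M)$. By (L2), $\operatorname{depth}L_w=\operatorname{depth}M_w$ for $w\in Y$. The finitely many nonzero cohomology modules of $L$ are coherent $\mathcal O_Y$-modules, so they are all free on a nonempty open subset of $Y$. Also $\inf L_u=\operatorname{depth}L_u=\operatorname{depth}M_u$. On that open subset we obtain
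$$\operatorname{depth}M_w\ge\operatorname{depth}M_u+\operatorname{depth}\mathcal O_{Y,w}.\tag{5.1}$$

Next let $Y'$ be an affine étale cover of $Y\times_{\bar x}Z_x$. It is smooth over $Y$ and of finite type over the reduced scheme $Z_x$. By generic flatness, it is flat over a dense open subset $V\subset Z_x$.

The points $w\in Y$ with $\pi(w)\in\pi(V)$ form an open neighbourhood of $u$ in $Y$. For such a $w$, the fibre $Y'_w$ meets the preimage of $V$. So some generic point $w'$ of $Y'_w$ maps to a point $z\in V$. By (L3) and Lemma 2.2,
$$\operatorname{depth}\mathcal O_{Y,w}=\operatorname{depth}\mathcal O_{Y',w'}\ge\operatorname{depth}\mathcal O_{Z_x,z}\ge\operatorname{depth}_{\pi(w)}\mathcal O_{\bar x}.\tag{5.2}$$
By (A2), the last term is at least $q(w)-q(u)$ on a smaller neighbourhood of $u$. Together with (5.1), this proves the first assertion.

Boundedness below follows by Noetherian induction. If $u$ is a generic point of the closure of $\{h\le0\}$, then this set meets every nonempty open subset of $\overline{\{u\}}$. Hence $h(u)\le0$. ∎

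Now let $F\in\mathsf D_T$. Proposition 3.1 gives a triangle
$$F'\to F\to F'',\qquad F'\in D_{\rm qc}^{p,\le0},\quad F''\in D_{\rm qc}^{p,\ge1}.$$
All three terms are bounded below. They vanish outside $T$, because restriction to an open substack is t-exact. We must show that $F'$ is bounded coherent.

Since $|\mathcal X|$ is Noetherian, there is a largest open substack $\mathcal V$ on which $F'$, and hence $F''$, is bounded coherent. Suppose $\mathcal V\ne\mathcal X$. Let $y$ be a generic point of the complement, so $y\in T$. Choose a generic point $v$ of $Z_y$, and put $(A,\mathfrak m)=R_v$ and $n=p(y)$.

The punctured spectrum $S$ of $A$ maps to proper generizations of $y$, and hence into $\mathcal V$.

**Step 1: $F'_v\in D^b_{\rm fg}(A)$.** The complex $F''_v|_S$ is bounded coherent. It therefore extends to some $M\in D^b_{\rm fg}(A)$ by [AB, Lemma 2.12].

Let $\mathfrak P$ be a nonmaximal prime of $\widehat A$, with image $x\in|\mathcal X|$. It lies over a point of $S$. If $x\notin T$, then $\lambda_{\mathfrak P}(M)=\infty$. If $x\in T$, then (2.1) and (A1) give
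$$\lambda_{\mathfrak P}(M)=\operatorname{depth}_xF''+\operatorname{depth}(\widehat A/J_x\widehat A)_{\mathfrak P}+\dim\widehat A/\mathfrak P\ \ge\ p(x)+1+\delta(x,y)\ >\ n.$$
By (L4), $H^i_{\mathfrak m}(M)$ is finitely generated for $i\le n$. The exact sequence
$$H^j(M)\to H^j(S,M)\to H^{j+1}_{\mathfrak m}(M)$$
shows that $H^j(S,M)$ is finitely generated for $j<n$.

Since $\operatorname{depth}F''_v>n$, the map $H^j(F''_v)\to H^j(S,F''_v)=H^j(S,M)$ is injective for $j<n$. Thus $H^j(F''_v)$ is finitely generated for $j<n$. The triangle then shows that $H^i(F'_v)$ is finitely generated for $i\le n$. For $i>n$ this module vanishes, because $\sup_yF'\le n$.

**Step 2: spreading out.** Every object of $D^b_{\rm fg}(A)$ is a localization of an object of $D^b_{\rm fg}(R)$, and Hom in $D^b_{\rm fg}(R)$ commutes with localization. So there is a triangle
$$N'\to\pi^*F\to N''\tag{5.3}$$
in $D^b_{\rm fg}(R)$ with $N'_v\cong F'_v$ and $N''_v\cong F''_v$.

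Remove from $U$ those irreducible components of the sets $\operatorname{supp}H^i(N')$ that do not contain $v$. The generic point of each remaining component of $\operatorname{supp}H^i(N')$ is a generization of $v$, so it lies in $\pi^{-1}T\cap\{q\ge i\}$. This set is stable under specialization. Hence, near $v$, we have $N'\in D_{\rm qc}^{q,\le0}$, and both $N'$ and $N''$ are supported on $\pi^{-1}T$.

Apply Lemma 5.1 to $N''$. No generization of $v$ lies in $\{h\le0\}$, since $N''_v\cong F''_v$. By the lemma, $v$ is not in the closure of this set. Hence $N''\in D_{\rm qc}^{q,\ge1}$ near $v$.

So (5.3) is the $q$-truncation triangle of $\pi^*F$ on an open neighbourhood $U'$ of $v$. By t-exactness of pullback and uniqueness of truncation, $\pi^*F'|_{U'}\cong N'|_{U'}$. Therefore $F'$ is bounded coherent on the open substack $\pi(U')$, which contains $y$. This contradicts the choice of $y$.

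Thus the t-structure restricts to $\mathsf D_T$. Each $F\in\mathsf D_T$ lies in some $\mathsf D_T^{p,\le b}$, because $p$ is bounded below. It lies in some $\mathsf D_T^{p,\ge a}$ by Lemmas 5.1 and 2.2. This completes the proof of Theorem A. ∎

## 6. Proof of Corollary B

We use Ratliff's theorem [Ma, Theorem 31.7]: a Noetherian local ring is universally catenary if and only if each of its integral quotients has equidimensional completion.

**(1)** We first show that $\delta=c$. Let $B$ and $\mathfrak P$ be as in the definition of $\delta(x,y)$, and let $u$ be the image of $\mathfrak P$ in $\operatorname{Spec}B$. The ring $B_u$ is regular by Lemma 2.1, and the formal fibres of $B$ are Cohen–Macaulay. Hence $\widehat B_{\mathfrak P}$ is Cohen–Macaulay. Since $\widehat B$ is catenary, there is a minimal prime $\mathfrak Q\subset\mathfrak P$ with
$$\operatorname{depth}\widehat B_{\mathfrak P}+\dim\widehat B/\mathfrak P=\dim\widehat B/\mathfrak Q.$$
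The prime $\mathfrak q=\mathfrak Q\cap B$ is minimal, and $\dim\widehat B/\mathfrak Q=\dim B/\mathfrak q$ by Ratliff's theorem. Every minimal prime $\mathfrak q$ arises in this way: take $\mathfrak P$ minimal over $\mathfrak q\widehat B$. Thus $\delta=c$.

It remains to deduce (A2) from (A1). Choose a nonempty Cohen–Macaulay open subset $V\subset Z_x$. For $y\in\pi(V)$, some generic point $v$ of $Z_y$ lies in $V$. With $B=(R/J_x)_v$, we get
$$\operatorname{depth}_y\mathcal O_{\bar x}=\operatorname{depth}B=\dim B\ge c(x,y)\ge p(y)-p(x).$$

**(2)** Take for $U$ a disjoint union of affine open subsets of $X$. Then $B=\mathcal O_{\bar x,y}$ is a domain of dimension $d(y)-d(x)$. If $X$ is CM-excellent, then $d$ is admissible by (1).

Conversely, suppose $d$ is admissible. Condition (A2) says that each $\bar x$ has a nonempty Cohen–Macaulay open subset. For $\mathfrak P\in\operatorname{Spec}\widehat B$ over the zero ideal, (A1) gives
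$$\dim B\le\operatorname{depth}\widehat B_{\mathfrak P}+\dim\widehat B/\mathfrak P\le\dim\widehat B_{\mathfrak P}+\dim\widehat B/\mathfrak P\le\dim B.$$
So equality holds throughout. Thus the generic formal fibre of $B$ is Cohen–Macaulay. Taking $\mathfrak P$ minimal shows that $\widehat B$ is equidimensional. As $x$ and $y$ vary, we obtain all formal fibres of all local rings of $X$, and Ratliff's theorem gives universal catenarity. ∎

In general $\delta$ cannot be replaced by $c$. Ferrand and Raynaud [FR] constructed a two-dimensional local domain whose completion has an embedded prime. For its generic point $x$ and closed point $y$, that prime gives $\delta(x,y)=1$, whereas $c(x,y)=2$.

## 7. Proof of Theorem C

Let $p:|\mathcal X|\to\mathbb Z$ be admissible, with minimum $m$. Choose $\pi$ to be étale in the Deligne–Mumford case. If the diagonal is affine, then $\pi$ is an affine morphism.

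Let $\mathcal A$ and $\mathcal A_U$ be the hearts given by Proposition 3.1 for $p$ and for $q=p\circ\pi$. They are Grothendieck categories, since the t-structures are accessible and compatible with filtered colimits [HA, Remark 1.3.5.23]. We do not assume that $q$ is admissible.

The t-structure on $D^b_{\rm coh}(\mathcal X)$ is bounded. By [BBD, Proposition 3.1.16], the realization functor is an equivalence if and only if the following condition holds.

> **(E)** For all $F,G\in\mathcal P$, $n>0$ and $f:F\to G[n]$, there is a monomorphism $g:G\to G'$ in $\mathcal P$ with $g[n]\circ f=0$.

### 7.1. Three lemmas

**Lemma 7.1.** *Let $Q$ be injective in $\mathcal A_U$. Then $\operatorname{Hom}_{D(R)}(M,Q[n])=0$ for all $M\in\mathcal A_U$ and $n\ne0$.*

*Proof.* The functor $M\mapsto\operatorname{Hom}({}^qH^0M,Q)$ on $D(R)$ is cohomological and takes sums to products. By Brown representability, it is represented by an object $I$. It vanishes on $D_{\rm qc}^{q,\le-1}$, so $I\in D_{\rm qc}^{q,\ge0}$.

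By naturality there are $R$-linear isomorphisms
$$H^i(I)\cong\operatorname{Hom}(P_i,Q),\qquad P_i={}^qH^0(R[-i])=\pi^*\,{}^pH^0(\mathcal O_{\mathcal X}[-i]).$$
By Theorem A, $P_i\in D^b_{\rm fg}(R)$. Since $Q$ is bounded below, this Hom module commutes with localization.

Suppose $q(u)<i$. Then $q<i$ on all of $\operatorname{Spec}R_u$, so $R_u[-i]\in D_{\rm qc}^{q,\ge1}$ there. Hence $(P_i)_u=0$, and so $H^i(I)_u=0$. This proves that $I\in D_{\rm qc}^{q,\le0}$.

Thus $I\in\mathcal A_U$, and $I\cong Q$ by Yoneda's lemma. For $M\in\mathcal A_U$ and $n\ne0$, we conclude that $\operatorname{Hom}(M[-n],Q)=\operatorname{Hom}({}^qH^0(M[-n]),Q)=0$. ∎

**Lemma 7.2.** *If $Q$ is injective in $\mathcal A_U$, then $\pi_*Q\in\mathcal A$.*

*Proof.* The functor $\pi_*$ is right adjoint to a t-exact functor, so $\pi_*Q\in D_{\rm qc}^{p,\ge0}$. We must show that $\mathcal H^i(\pi_*Q)$ is supported in $\{p\ge i\}$.

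First, if an $R$-module $M$ is supported in $\{q\ge i\}$, then $\pi_*M$ is supported in $\{p\ge i\}$. To prove this, pass to filtered colimits and assume $M$ is finite. Let $Z$ be the union of the closures of the images of the generic points of $\operatorname{supp}M$. Then $Z$ is closed, $p\ge i$ on $Z$, and $\pi_*M$ vanishes outside $Z$.

If $\pi$ is affine, then $\mathcal H^i(\pi_*Q)=\pi_*H^i(Q)$, and we are done.

Suppose $\pi$ is étale, and let $u$ lie over $x$. By Lemma 2.1, $(R/J_x)_u=k(u)$. The object $P={}^pH^0(\mathcal O_{\bar x}[-p(x)])$ of $\mathcal P$ therefore has stalk $P_u=k(u)[-q(u)]$. Apply Lemma 7.1 to $\pi^*P$ and localize at $u$. This gives
$$\operatorname{Ext}^i_{R_u}(k(u),Q_u)=0\qquad\text{for }i\ne q(u).$$
So in the minimal injective resolution $I^\bullet$ of the bounded below complex $Q$, the term $I^i$ is a sum of injective hulls $E(k(u))$ with $q(u)=i$.

The morphism $\operatorname{Spec}k(u)\to\mathcal X$ is affine, because its base change to $U$ is a quasi-compact algebraic space étale over a field. The module $E(k(u))$ is a filtered union of $R_u$-modules of finite length. It follows that $\pi_*I^i$ is concentrated in degree zero. Hence $\mathcal H^i(\pi_*Q)$ is a subquotient of $\pi_*I^i$, which is supported in $\{p\ge i\}$. ∎

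**Lemma 7.3.** *Every object of $\mathcal A$ is a filtered colimit of objects of $\mathcal P$.*

*Proof.* Consider the presentable ∞-category $\mathcal C=D_{\rm qc}^{\ge m}(\mathcal X)$. Its colimits are obtained by applying $\tau_{\ge m}$ to colimits in $D_{\rm qc}$. Its bounded coherent objects form a subcategory $\mathcal C_0$ that is closed under finite colimits. By (S3), they are compact in $\mathcal C$. Hence $\operatorname{Ind}(\mathcal C_0)\to\mathcal C$ is fully faithful and has a right adjoint [HTT, 5.3.5.11, 5.5.1.9, 5.5.2.9].

This right adjoint is conservative. Indeed, if it inverts a morphism, then the fibre $C\in\mathcal C$ of that morphism receives no nonzero map from $\mathcal C_0$. If $C\ne0$, a nonzero coherent subsheaf of its lowest cohomology sheaf would give such a map. So $C=0$. It follows that $\mathcal C=\operatorname{Ind}(\mathcal C_0)$.

Write a given object of $\mathcal A\subset\mathcal C$ as a filtered colimit of objects $N_\alpha\in\mathcal C_0$. By Proposition 3.1, it is also the colimit of the objects ${}^pH^0N_\alpha$. These lie in $\mathcal P$ by Theorem A. ∎

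### 7.2. Verification of (E)

Let $f:F\to G[n]$ be as in (E). Embed $\pi^*G$ in an injective object $Q$ of $\mathcal A_U$. By Lemma 7.2, the adjoint map $G\to\pi_*Q$ is a morphism in $\mathcal A$. It is a monomorphism, because $\pi^*$ is exact and conservative and the composite $\pi^*G\to\pi^*\pi_*Q\to Q$ is a monomorphism. By Lemma 7.1,
$$\operatorname{Hom}(F,\pi_*Q[n])=\operatorname{Hom}(\pi^*F,Q[n])=0.$$

Write $\pi_*Q=\operatorname{colim}G_\alpha$ with $G_\alpha\in\mathcal P\subset D_{\rm qc}^{\ge m}$, using Lemma 7.3. By (S3), the map $G\to\pi_*Q$ factors through some $g:G\to G_\alpha$. By (S3) again, $g[n]\circ f=0$ after passing to a later index. The map $g$ is a monomorphism, since its composite to $\pi_*Q$ is one. This proves (E), and hence the equivalence in Theorem C. ∎

### 7.3. A counterexample with quasi-affine diagonal

Let $k$ be a field. Let $X=U_1\cup U_2$ be the affine plane over $k$ with doubled origin, and let $o_i\in U_i$ be the two origins. Put $W=U_1\cap U_2=\mathbb A^2\setminus\{0\}$.

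The stack $\mathcal X=[X/SL_2]$ is smooth and has quasi-affine diagonal. It has three points: the open orbit $\xi$, and $o_1$ and $o_2$. Set
$$p(\xi)=0,\qquad p(o_1)=2,\qquad p(o_2)=0.$$
Since $c(\xi,o_i)=2$, this function is admissible by Corollary B.

Both $\mathcal O=\mathcal O_{\mathcal X}$ and $F=\mathcal O_{\bar o_2}$ lie in $\mathcal P$. The standard representation of $SL_2$ has trivial determinant, so $R\mathcal Hom(F,\mathcal O)\cong F[-2]$. Hence there is a morphism $f:F\to\mathcal O[2]$ whose pullback to $U_2$ generates $\operatorname{Ext}^2(k,\mathcal O_{U_2})$. It induces a nonzero map
$$k=H^0_{o_2}(U_2,F)\longrightarrow H^2_{o_2}(U_2,\mathcal O).$$

Let $g:\mathcal O\to G$ be any monomorphism in $\mathcal P$, with cokernel $C$. On $W$, the complex $C$ is concentrated in degree zero, and it is a vector bundle by Lemma 2.1. At $o_1$ it has depth at least $2$. By the Auslander–Buchsbaum formula, its stalk at $o_1$ is represented by a finite complex of free modules in nonnegative degrees. Therefore $R\mathcal Hom(C,\mathcal O)|_{U_1}\in D^{\le0}$. As $U_1$ is affine,
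$$\operatorname{Hom}_{U_1}(C,\mathcal O[1])=0.$$
So $g$ has a retraction, not necessarily equivariant, on $U_1$ and hence on $W$.

On $U_2$ the perversity is zero, so $G|_{U_2}$ is a sheaf. For quasi-coherent sheaves on $U_2$, there is a natural isomorphism $H^2_{o_2}(U_2,-)\cong H^1(W,-)$. The retraction on $W$ shows that
$$H^2_{o_2}(U_2,\mathcal O)\longrightarrow H^2_{o_2}(U_2,G)$$
is injective. Hence $g[2]\circ f\ne0$. Condition (E) fails, so the realization functor is not an equivalence. This completes the proof of Theorem C. ∎

## References

* [AB] D. Arinkin, R. Bezrukavnikov, *Perverse coherent sheaves*, Mosc. Math. J. 10 (2010); arXiv:0902.0349.
* [Ac] P. Achar, *Perverse coherent sheaves on the nilpotent cone in good characteristic*, arXiv:1109.2813.
* [AJS] L. Alonso Tarrío, A. Jeremías López, M. Saorín, *Compactly generated t-structures on the derived category of a Noetherian ring*, J. Algebra 324 (2010).
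* [BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).
* [Be] R. Bezrukavnikov, *Perverse sheaves on affine flags and nilpotent cone of the Langlands dual group*, arXiv:math/0201256.
* [Če] K. Česnavičius, *Macaulayfication of Noetherian schemes*, Duke Math. J. 170 (2021).
* [CLMP] A. Clark, P. Lank, K. Manali Rahul, C. J. Parker, *Classification and nonexistence for t-structures on derived categories of schemes*, arXiv:2404.08578.
* [FI] H.-B. Foxby, S. Iyengar, *Depth and amplitude for unbounded complexes*, Contemp. Math. 331 (2003).
* [FR] D. Ferrand, M. Raynaud, *Fibres formelles d'un anneau local noethérien*, Ann. Sci. École Norm. Sup. 3 (1970).
* [Ga] O. Gabber, *Notes on some t-structures*, in Geometric Aspects of Dwork Theory, de Gruyter, 2004.
* [Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, 1966.
* [HA] J. Lurie, *Higher Algebra*, 2017.
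* [HTT] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
* [HLP] M. Hrbek, P. Lank, S. Pizzirani, *Perfectly generated t-structures for algebraic stacks*, arXiv:2506.18803.
* [HM] M. Hrbek, L. Martini, *Product-complete tilting complexes and Cohen–Macaulay hearts*, arXiv:2307.16722.
* [HR] J. Hall, D. Rydh, *Perfect complexes on algebraic stacks*, Compos. Math. 153 (2017).
* [Ka] M. Kashiwara, *t-structures on the derived categories of holonomic D-modules and coherent O-modules*, Mosc. Math. J. 4 (2004).
* [La] P. Lank, *Dualizing complexes and t-structures for algebraic spaces*, arXiv:2602.20742.
* [LMB] G. Laumon, L. Moret-Bailly, *Champs algébriques*, Springer, 2000.
* [Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
* [PV] S. Pavon, J. Vitória, *Hearts for commutative noetherian rings: torsion pairs and derived equivalences*, arXiv:2009.08763.
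* [SGA2] A. Grothendieck, *Cohomologie locale des faisceaux cohérents et théorèmes de Lefschetz locaux et globaux*, North-Holland, 1968.
* [Ta] R. Takahashi, *Faltings' annihilator theorem and t-structures of derived categories*, arXiv:2208.04455.
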